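\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{Null spaces and weighted interlace polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Traldi proved that the weighted interlace polynomial of a graph composition
$H\ast K$ can be computed by replacing $H$ with three weights that do not depend
on $K$. We give a direct proof, which uses only the rank-nullity theorem and the
equality of row rank and column rank. Each induced subgraph on the $H$ side
determines a line in $GF(2)^{2}$, and the three weights correspond to the three
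lines. One null space calculation gives both the theorem and division-free
formulas for the weights, over any commutative ring. We also correct the
original criterion for the third weight to vanish, and recover the pendant-twin
reductions and the two-term recursion.

\bigskip

Keywords. interlace polynomial, vertex weight, graph composition, split, null
space, pendant vertex, twin vertex

\bigskip

Mathematics Subject Classification. 05C50
\end{abstract}

\section{Introduction}

The interlace polynomials of Arratia, Bollob\'{a}s and Sorkin \cite{A2, A} record
the binary ranks and nullities of the induced subgraphs of a graph. Traldi
\cite{T} attached two weights to each vertex, and showed that part of a graph can
often be traded for a change of weights. His most general result of this kind
concerns the composition $H\ast K$ of Cunningham \cite{Cu}, formed along a shared
vertex $a$. It states that
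\[
q(H\ast K)=q(K^{\prime})+q((K^{a})^{\prime}),
\]
where the primes indicate new weights at $a$ that depend only on $H$ and $a$, and
that the second term is absent when $H$ is simple. This composition theorem
extends the substitution formulas of \cite{A2}.

\bigskip

In this paper we prove the composition theorem from the definition of $q$.
Section 2 fixes notation, and Section 3 contains the whole proof: two short
lemmas of linear algebra and a summation. In Section 4 we check that our weights
agree with those of \cite{T}, and correct a side remark made there about the
vanishing of the second term. In Section 5 we deduce the pendant-twin reductions
of \cite{T}, and treat its two-term recursion by a similar null space
calculation.

\bigskip

The original proof \cite[Section 4]{T} dismantles $H$ in five steps, using local
complementations, pivots, twin reductions and two rounds of collecting terms.
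This shows that the weights exist. They are then found by solving linear
equations, and finally identified with sums over three types of vertex sets,
using a rank lemma of Balister, Bollob\'{a}s, Cutler and Pebody \cite{BBCP}.
Traldi gave related formulas for the marked-graph bracket \cite{T3} and the
labeled interlace polynomial \cite[Section 7]{T2}. Moffatt, Noble and Thompson
\cite{MNT} obtained a more general theorem, on transition polynomials of two-sums
of tight multimatroids. They import a rank formula for two-sums from separate
work, and returning from their theorem to graphs involves a passage through
delta-matroids and a comparison of two-sums with compositions.

\bigskip

Several ideas below come from this earlier work. The three types are Traldi's,
though we define them differently. Lemma \ref{glue} is a counterpart for graphs
of the two-sum rank formula stated in \cite{MNT}, which is the closest
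antecedent of our argument. Attaching a copy of $GF(2)^{2}$ to a vertex goes back
to Bouchet's isotropic systems \cite{B}, and Bl\"{a}ser and Hoffmann \cite{BH}
also sort vertex sets by linear data on a separator. Our contribution is the
proof, in which the types, the rank formula and the weights are all read from one
pair of linear equations. It needs no induction, no recursive description of
$q$, and no result about interlace polynomials or multimatroids.

\section{Expansions}

Graphs are finite and have no multiple edges. Loops are allowed, and a graph
without loops is \textit{simple}. All vectors and matrices are over $GF(2)$. We
write $r(G)$ and $n(G)$ for the rank and nullity of the adjacency matrix of $G$,
whose diagonal records the loops; both are $0$ for the empty graph. The subgraph
induced by $S$ is $G[S]$. The \textit{local complement} $G^{a}$ is obtained by
toggling all adjacencies, including loops, among the neighbors of $a$ other than
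$a$ itself.

Fix a commutative ring $R$ with unity and elements $x,y\in R$, which may be
indeterminates. A \textit{weighted graph} carries two functions
$\alpha,\beta:V(G)\rightarrow R$, and a vertex is \textit{unweighted} if both of
its weights are $1$. Graph operations preserve weights unless we say otherwise.
For $S\subseteq V(G)$ put
\[
w_{G}(S)=\prod_{v\in S}\alpha(v)\prod_{v\in V(G)-S}\beta(v),
\]
and let $m(G)=(x-1)^{r(G)}(y-1)^{n(G)}$.

\begin{definition}
\label{defq}The \emph{weighted interlace polynomial} \cite{T} of $G$ is
\[
q(G)=\sum_{S\subseteq V(G)}w_{G}(S)\,m(G[S]).
\]
\end{definition}

\begin{definition}
Suppose the weighted graphs $H$ and $K$ share exactly one vertex $a$, which is
unlooped and unweighted in both. Their \emph{composition} $H\ast K$ is the
disjoint union of $H-a$ and $K-a$, together with an edge from each neighbor of
$a$ in $H$ to each neighbor of $a$ in $K$.
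\end{definition}

\section{Composition}

Let $H$ be a weighted graph with an unlooped, unweighted vertex $a$. Given
$S\subseteq V(H-a)$, let $M$ be the adjacency matrix of $H[S]$ and let $\kappa$
be the column vector that indicates the neighbors of $a$ in $S$. Define
\begin{align*}
L(S)&=\{(s,t)\in GF(2)^{2}:Mp=s\kappa\text{ and }\kappa^{\top}p=t\text{ for some }p\},\\
d(S)&=\dim\{p:Mp=0\text{ and }\kappa^{\top}p=0\}.
\end{align*}

\begin{lemma}
\label{line}$L(S)$ is a one-dimensional subspace of $GF(2)^{2}$.
\end{lemma}

\begin{proof}
The matrices $\begin{pmatrix}M&\kappa\end{pmatrix}$ and
$\binom{M}{\kappa^{\top}}$ are transposes of each other, so they have the same
rank. The second has nullity $d(S)$. The first has one more column, so its null
space has dimension $d(S)+1$. The linear map $(p,s)\mapsto(s,\kappa^{\top}p)$
sends this null space onto $L(S)$, with a kernel of dimension $d(S)$.
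\end{proof}

The plane $GF(2)^{2}$ has just three one-dimensional subspaces.

\begin{definition}
\label{type}The set $S$ has \emph{type} 1, 2 or 3 according as $L(S)$ is the
line $t=0$, the line $s=0$ or the line $s=t$.
\end{definition}

Now consider a composition $H\ast K$. For $T\subseteq V(K-a)$ let
\[
K_{1}(T)=K[T],\qquad K_{2}(T)=K[T\cup\{a\}],\qquad K_{3}(T)=K^{a}[T].
\]

\begin{lemma}
\label{glue}If $S$ has type $i$, then $G=(H\ast K)[S\cup T]$ satisfies
\[
n(G)=d(S)+n(K_{i}(T))\quad\text{and}\quad r(G)=r(H[S])+r(K_{i}(T)).
\]
\end{lemma}

\begin{proof}
Let $N$ be the adjacency matrix of $K[T]$, and let $\mu$ indicate the neighbors
of $a$ in $T$. The adjacency matrix of $G$ is
\[
\begin{pmatrix}
M&\kappa\mu^{\top}\\
\mu\kappa^{\top}&N
\end{pmatrix},
\]
so its null space consists of the pairs $(p,z)$ with
\[
Mp=(\mu^{\top}z)\kappa\quad\text{and}\quad Nz=(\kappa^{\top}p)\mu.
\]
The linear map $(p,z)\mapsto(z,\kappa^{\top}p)$ on this null space has a kernel
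of dimension $d(S)$. By the definition of $L(S)$, its image is
\[
W=\{(z,t):Nz=t\mu\text{ and }(\mu^{\top}z,t)\in L(S)\}.
\]
Substitute the equation of the line $L(S)$. For types 1, 2 and 3 it reads $t=0$,
$\mu^{\top}z=0$ and $t=\mu^{\top}z$, and it identifies $W$ with the null space of
\[
N,\qquad
\begin{pmatrix}
N&\mu\\
\mu^{\top}&0
\end{pmatrix}
\qquad\text{and}\qquad N+\mu\mu^{\top}
\]
respectively. These are the adjacency matrices of $K_{1}(T)$, $K_{2}(T)$ and
$K_{3}(T)$, which proves the nullity formula.

Neither $n(G)-n(K_{i}(T))$ nor $|V(G)|-|V(K_{i}(T))|$ depends on $T$, so
$r(G)-r(K_{i}(T))$ does not either. At $T=\emptyset$ it equals $r(H[S])$.
\end{proof}

\begin{theorem}
\label{main}Let $a$ be an unlooped, unweighted vertex of a weighted graph $H$.
For $i\in\{1,2,3\}$ put
\[
c_{i}=\sum_{\substack{S\subseteq V(H-a)\\\text{of type }i}}
w_{H-a}(S)\,(x-1)^{r(H[S])}(y-1)^{d(S)}.
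\]
Then for every composition $H\ast K$,
\[
q(H\ast K)=q(K^{\prime})+q((K^{a})^{\prime}),
\]
where $K^{\prime}$ is $K$ with $\alpha(a)=c_{2}$ and $\beta(a)=c_{1}$, and
$(K^{a})^{\prime}$ is $K^{a}$ with $\alpha(a)=0$ and $\beta(a)=c_{3}$. If $H$ is
simple then $c_{3}=0$ and $q(H\ast K)=q(K^{\prime})$.
\end{theorem}

\begin{proof}
We have $w_{H\ast K}(S\cup T)=w_{H-a}(S)\,w_{K-a}(T)$, so Definition \ref{defq}
and Lemma \ref{glue} give
\[
q(H\ast K)=\sum_{i=1}^{3}c_{i}\sum_{T\subseteq V(K-a)}w_{K-a}(T)\,m(K_{i}(T)).
\]
The terms with $i=1$ are the summands of $q(K^{\prime})$ that omit $a$, and those
with $i=2$ are the summands that contain $a$. The terms with $i=3$ add up to
$c_{3}\,q(K^{a}-a)=q((K^{a})^{\prime})$.

If $S$ has type 3 then some $p$ has $Mp=\kappa$ and $\kappa^{\top}p=1$. Since $M$
is symmetric,
\begin{equation}
1=p^{\top}Mp=\sum_{v\in S}M_{vv}\,p_{v},\label{loop}
\end{equation}
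and so $S$ contains a looped vertex. Hence $c_{3}=0$ when $H$ is simple.
\end{proof}

\section{Formulas for the weights}

The weights are described in two ways in \cite{T}, and both descriptions follow
by taking $K$ very small. Let $H^{\ell}$ be $H$ with a loop added at $a$. If $K$
consists of $a$ and one unweighted neighbor $v$, then $H\ast K$ is a copy of $H$
when $v$ is unlooped and a copy of $H^{\ell}$ when $v$ is looped. Lemma
\ref{glue}, with $T=\{v\}$ for the first two rows and $T=\emptyset$ for the last,
gives the following table.
\[
\begin{array}{l|ccc}
\text{type of }S&1&2&3\\\hline
r(H[S\cup\{a\}])-r(H[S])&0&2&1\\
r(H^{\ell}[S\cup\{a\}])-r(H[S])&1&2&0\\
n(H[S])-d(S)&0&1&0
\end{array}
\]
The first two rows are the conditions that define the types in \cite{T}, so the
two notions of type coincide. The last row gives the first description of the
weights.

\begin{corollary}
If $q_{i}$ is the contribution to $q(H-a)$ of the sets of type $i$, then
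$q_{1}=c_{1}$, $q_{2}=(y-1)c_{2}$ and $q_{3}=c_{3}$.
\end{corollary}

\begin{corollary}
\label{solve}Let $e=(x-1)^{2}+y-1$ and $D=(x+y)(y-1)-2e$. Then
\begin{align*}
Dc_{2}&=(x+y)q(H-a)-q(H)-q(H^{\ell}),\\
(y-x)(c_{1}-c_{3})&=q(H)-q(H^{\ell}),\\
D(c_{1}+c_{3})&=(y-1)(q(H)+q(H^{\ell}))-2e\,q(H-a).
\end{align*}
If $H$ is simple, then also
\begin{align*}
((x-1)^{2}-(y-1)^{2})c_{2}&=q(H)-y\,q(H-a),\\
((x-1)^{2}-(y-1)^{2})c_{1}&=e\,q(H-a)-(y-1)q(H).
\end{align*}
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $V(K)=\{a\}$ and with the two graphs $K$ used
above:
\begin{align*}
q(H-a)&=c_{1}+(y-1)c_{2}+c_{3},\\
q(H)&=yc_{1}+ec_{2}+xc_{3},\\
q(H^{\ell})&=xc_{1}+ec_{2}+yc_{3}.
\end{align*}
Each stated identity follows on substituting these into its right-hand side,
with $c_{3}=0$ when $H$ is simple.
\end{proof}

Over a polynomial ring $\mathbb{Z}[x,y,\ldots]$ we may divide, and Corollary
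\ref{solve} becomes the second description given in \cite{T}. Its proof also
shows that over such a ring no other values of $c_{1},c_{2},c_{3}$ satisfy the
conclusion of Theorem \ref{main}.

\bigskip

Section 4 of the arXiv version of \cite{T} further asserts that there is no set
of type 3, and hence that $c_{3}=0$, whenever $a$ has no looped neighbor. The
composition theorem does not depend on this assertion, which is incorrect. Let
$H$ be an unweighted path $a,u,v$ with a loop at $v$ only. The sets $\emptyset$,
$\{v\}$, $\{u\}$ and $\{u,v\}$ have types 1, 1, 2 and 3, so $c_{1}=x$, $c_{2}=1$
and $c_{3}=(x-1)^{2}$. The correct criterion is the following.

\begin{proposition}
There is a set of type 3 if and only if the component of $H$ containing $a$ has
a looped vertex.
\end{proposition}

\begin{proof}
Let $C$ be the vertex set of that component. Suppose $S$ has type 3, with
$Mp=\kappa$ and $\kappa^{\top}p=1$. No edge leaves $C$, so these equations still
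hold when $M$, $\kappa$ and $p$ are restricted to $S\cap C$. By (\ref{loop}),
$S\cap C$ contains a looped vertex.

Conversely, let $a,v_{1},\ldots,v_{k}$ be a shortest path from $a$ to the set of
looped vertices. It is an induced path whose only loop is at $v_{k}$. For
$S=\{v_{1},\ldots,v_{k}\}$, every row of
$\begin{pmatrix}M&\kappa\end{pmatrix}$ has exactly two nonzero entries, and
$\kappa$ has exactly one. The all-ones vector $p$ therefore satisfies
$Mp=\kappa$ and $\kappa^{\top}p=1$.
\end{proof}

\section{Reductions and recursions}

Distinct vertices $u$ and $v$ are \textit{twins} if both or neither are looped,
and they have the same neighbors outside $\{u,v\}$. As in \cite{T}, twins are
\textit{identical} if their rows in the adjacency matrix are equal, and
\textit{fraternal} otherwise. The three reductions of \cite{T} are instances of
Theorem \ref{main}.

\begin{corollary}
In each of the following cases $q(G)=q((G-v)^{\prime})$, where $(G-v)^{\prime}$
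is $G-v$ with the indicated weights at $u$.

(a) If $u$ and $v$ are identical twins, use $\beta^{\prime}(u)=\beta(u)\beta(v)$
and
\[
\alpha^{\prime}(u)=\alpha(u)\beta(v)+\beta(u)\alpha(v)+(y-1)\alpha(u)\alpha(v).
\]

(b) If $u$ and $v$ are fraternal twins, use
$\alpha^{\prime}(u)=\alpha(u)\beta(v)+\beta(u)\alpha(v)$ and
\[
\beta^{\prime}(u)=\beta(u)\beta(v)+(x-1)^{2}\alpha(u)\alpha(v).
\]

(c) If $v$ is unlooped and its only neighbor is $u$, use
$\alpha^{\prime}(u)=\alpha(u)\beta(v)$ and
\[
\beta^{\prime}(u)=\beta(u)\beta(v)+(y-1)\beta(u)\alpha(v)+(x-1)^{2}\alpha(u)\alpha(v).
\]
\end{corollary}

\begin{proof}
Form $H$ from $G[\{u,v\}]$ by adding a vertex $a$ adjacent to $u$, and in cases
(a) and (b) also to $v$. Form $K$ from $G-v$ by renaming $u$ as $a$ and
discarding its weights and any loop. Then $G=H\ast K$ and
$(G-v)^{\prime}=(H-v)^{\prime}\ast K$. By Theorem \ref{main} it suffices to show
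that $H$ and $(H-v)^{\prime}$ have the same $c_{1},c_{2},c_{3}$.

Let $(j,f)=(2,1)$ if $u$ is unlooped, and $(j,f)=(3,x-1)$ if $u$ is looped. The
table lists the type of each $S$ and its factor $(x-1)^{r(H[S])}(y-1)^{d(S)}$.
\[
\begin{array}{c|c|c|c|c}
S&\emptyset&\{u\}&\{v\}&\{u,v\}\\\hline
\text{(a)}&1;\ 1&j;\ f&j;\ f&j;\ f(y-1)\\
\text{(b)}&1;\ 1&j;\ f&j;\ f&1;\ (x-1)^{2}\\
\text{(c)}&1;\ 1&j;\ f&1;\ y-1&1;\ (x-1)^{2}
\end{array}
\]
In each case $H$ has $c_{1}=\beta^{\prime}(u)$, $c_{j}=f\alpha^{\prime}(u)$ and
remaining weight $0$. The first two columns give the same values for
$(H-v)^{\prime}$.
\end{proof}

The two-term recursion of \cite{T} can also be read from null spaces, without
passing through the three-term recursion. The two nullity identities involved
are due to Arratia, Bollob\'{a}s and Sorkin \cite{A}; see Brijder and Hoogeboom
\cite{BrH} for a generalization. Let $u$ and $v$ be unlooped neighbors in $G$,
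let $N$ be the adjacency matrix of $G-u-v$, and let $\mu$ and $\nu$ indicate the
neighbors of $u$ and $v$ in $G-u-v$. The \textit{pivot} $G^{uv}$ is obtained by
replacing $N$ with $\widetilde{N}=N+\mu\nu^{\top}+\nu\mu^{\top}$.

\begin{proposition}
If $u$ and $v$ are unlooped neighbors then
\[
q(G)=\beta(u)q(G-u)+\alpha(u)q((G^{uv}-v)^{\prime}),
\]
where the prime indicates the weights $\alpha^{\prime}(u)=\beta(v)$ and
$\beta^{\prime}(u)=(x-1)^{2}\alpha(v)$.
\end{proposition}

\begin{proof}
Restrict $N$, $\widetilde{N}$, $\mu$ and $\nu$ to a set $T\subseteq V(G-u-v)$. A
null vector $(s,t,z)$ of $G[\{u,v\}\cup T]$ is given by $t=\mu^{\top}z$,
$s=\nu^{\top}z$ and $\widetilde{N}z=0$. Hence
$m(G[\{u,v\}\cup T])=(x-1)^{2}m(G^{uv}[T])$. A null vector $(s,z)$ of
$G[\{u\}\cup T]$ is given by $\mu^{\top}z=0$ and $Nz=s\mu$, or equivalently by
$\mu^{\top}z=0$ and $\widetilde{N}z=(s+\nu^{\top}z)\mu$. Hence
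$m(G[\{u\}\cup T])=m(G^{uv}[\{u\}\cup T])$. Summing over $T$, the sets that
contain $u$ contribute $\alpha(u)q((G^{uv}-v)^{\prime})$ to $q(G)$. The other
sets contribute $\beta(u)q(G-u)$.
\end{proof}

\end{document}
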